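# Negative super KdV flows and the image of the gauge super Miura transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the affine superalgebra $sl(2,1)$, the gauge super Miura transformation is known to send two consecutive negative SmKdV flows to one negative SKdV flow. We show that this correspondence is not onto, determine its image, and extend it to supersymmetric Drinfeld–Sokolov hierarchies of arbitrary rank. In general a block of $2H$ negative SmKdV flows, of integer and half-integer grade, is mapped into one SKdV flow, where $H$ is the grade of the spectral parameter. We give a necessary and sufficient condition for all Grassmann-valued solutions with a given bosonic part to come from a prescribed SmKdV flow. When the leading Lax coefficient is regular, exactly zero, one or two flows beyond the block are needed at generic points. For $sl(2,1)$ the answer is expressed through three explicit invariants, two of them Grassmann odd.

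## 1. Introduction

The flows of an integrable hierarchy are generated from one spatial gauge potential $A_x$, valued in a graded loop algebra, by solving

$$\partial_xA_t-\partial_tA_x+[A_x,A_t]=0 \tag{1.1}$$

for temporal potentials of prescribed graded form. Hierarchies of KdV and mKdV type correspond to two choices of $A_x$, and the Miura transformation is the gauge transformation between them [1].

The supersymmetric KdV equation and its Miura transformation go back to Manin and Radul [2] and Mathieu [3]. Higher rank hierarchies were built by Inami and Kanno [4] and by Delduc and Gallot [5]. Madsen and Miramontes [6] added non-local flows of positive grade.

In negative grade the Miura transformation merges flows. This was found for the bosonic $sl(n)$ hierarchies in [7]. Adans, Aguirre, Gomes, Lobo and Zimerman [8] obtained the supersymmetric version for $sl(2,1)$,

$$t^{\rm SmKdV}_{-2n+1},\quad t^{\rm SmKdV}_{-2n}\ \xrightarrow{\ S\ }\ t^{\rm SKdV}_{-2n+1},\qquad n=1,2,\dots, \tag{1.2}$$

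and used it in [9] to construct solitons. The first negative flows of the Kupershmidt-type systems were related in [10]. These works pass from modified solutions to KdV solutions. We ask which SKdV solutions are obtained in this way, and how many SmKdV flows are needed to obtain them all.

Two known ideas are used. One is the Drinfeld–Sokolov gauge [1, 5]. The other is the description of Miura preimages of a spatial Lax operator by flags, generically lying in the big cell; see Frenkel [11] and, in the super case, Zeitlin [12]. They reduce our question to the surjectivity of a map of Grothendieck–Springer type, which can fail over a Grassmann algebra.

In Section 2 we recall the $sl(2,1)$ Lax operators. In Sections 3 and 4 we define the negative flows in arbitrary rank. In Section 5 we extend (1.2) to these hierarchies and parametrize the preimages of a solution.

Section 6 contains the main results. Theorem 4 is the exact surjectivity criterion, and Theorem 5 evaluates it for regular leading coefficients. In Section 7 we classify the $sl(2,1)$ solutions by their preimages and show, for every $n$, that (1.2) misses some of them. Section 8 relates this to the vacuum structure.

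## 2. Review of the $sl(2,1)$ case

Let $\Lambda$ be a finitely generated complex Grassmann algebra and $\mathfrak m$ its maximal ideal. The *body* of a quantity is its reduction modulo $\mathfrak m$. For a superspace $\mathfrak v$, let $\mathfrak v(\Lambda)$ be the even part of $\mathfrak v\otimes\Lambda$. Gauge potentials are smooth functions on a rectangle of the $(x,t)$ plane with values in $\hat{\mathcal G}(\Lambda)$, where $\hat{\mathcal G}$ is the loop superalgebra. A solution is called *bosonic* if $\Lambda=\mathbb C$.

With $\lambda=\mu^2$ and the generators of Appendix A, the potentials of [8] are

$$A_x^{\rm SmKdV}=E+vh+\psi(s_++\mu w_-),\qquad A_x^{\rm SKdV}=E+Jf+\chi s_-, \tag{2.1}$$

where $E=e+\mu K+\lambda f$. The gauge transformation

$$A_i^{\rm SKdV}=S A_i^{\rm SmKdV}S^{-1}-(\partial_iS)S^{-1},\qquad i=x,t, \tag{2.2}$$

with $S=\exp(vf-\psi s_-)$, gives

$$J=v^2-v_x+\psi\psi_x,\qquad \chi=\psi_x-v\psi . \tag{2.3}$$

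Three further Miura maps appear in [8]. They differ from (2.3) by sign changes of $v$ and $\psi$. These are induced by automorphisms preserving $E$ and the principal gradation (Appendix A), so on each flow all four maps produce the same set of fields $(J,\chi)$.

## 3. Super mKdV hierarchies

We work with a loop superalgebra $\hat{\mathcal G}$ and the following data.

1. There is a principal gradation $\bigoplus_{j\in\frac12\mathbb Z}\mathcal G_j$, with $\mathcal G_j$ of parity $2j$. There is also a compatible gradation $\bigoplus_{k\in\mathbb Z}\mathcal G^{[k]}$ with finite-dimensional pieces. Multiplication by $\lambda$ raises the two grades by $H>0$ and $r>0$.
2. We have $\mathcal G^{[k]}\subset\mathcal G_{>0}$ for $k>0$, and $\mathcal G^{[k]}\subset\mathcal G_{<0}$ for $k<0$.
3. The subalgebra $\mathfrak a=\mathcal G^{[0]}$ is one of $sl(m+1|m)$, $osp(2m\pm1|2m)$, $osp(2m|2m)$, $osp(2m+2|2m)$, $D(2,1;\alpha)$. It is graded by its principal $osp(1|2)$ subalgebra (see [13]).
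4. An element $\Psi\in\mathcal G_{1/2}$ is fixed whose component in $\mathfrak a$ is the grade $\frac12$ generator of this $osp(1|2)$. We put $E=\frac12[\Psi,\Psi]$.

Every $\mathfrak a$ in the list occurs (Appendix B). For $sl(2,1)$ we have $\mathfrak a=osp(1|2)$ and $H=r=2$.

The space $\mathfrak h=\mathcal G_0$ is a Cartan subalgebra of $\mathfrak a$, and the simple roots are the roots of grade $\frac12$. The $osp(1|2)$ contains a principal triple $(e,h,f)$ of the reductive even part $\mathfrak a_{\rm ev}$, where $e\in\mathfrak a_1$ is the $\mathfrak a$-component of $E$. Write $\mathfrak n=\mathfrak a_{<0}$ and $N(\Lambda)=\exp\mathfrak n(\Lambda)$.

Let $\mathcal M=[\Psi,\mathfrak h]$. Since $\mathrm{ad}\,e$ is injective on $\mathfrak n$ and $\dim\mathfrak a_{-1/2}=\dim\mathfrak h$, the map $\mathrm{ad}\,\Psi:\mathfrak a_{-1/2}\to\mathfrak h$ is bijective. From $\mathrm{ad}\,E=(\mathrm{ad}\,\Psi)^2$ we get

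$$\mathcal M=[E,\mathfrak a_{-1/2}]=[E,\mathcal G_{-1/2}]. \tag{3.1}$$

For $d=\frac12,1,\frac32,\dots$, the flow $t_{-d}^{\rm SmKdV}$ is (1.1) with

$$A_x=E+V,\quad V\in(\mathfrak h\oplus\mathcal M)(\Lambda),\qquad A_t=D=D^{(-d)}+\dots+D^{(-1/2)}, \tag{3.2}$$

where $D^{(j)}\in\mathcal G_j(\Lambda)$. We call such a solution one of *depth at most* $d$. For half-integer $d$ the lowest coefficient is Grassmann odd, while $t$ remains an ordinary variable.

All constants of integration are left free, as functions of $t$. Hence $t_{-d}$ contains the flows of smaller depth, and our non-existence statements hold for every normalization.

The zero curvature condition splits into

$$\partial_xD=-[E+V,D]_{<0},\qquad \partial_tV=[E+V,D]_{\ge0}. \tag{3.3}$$

By (3.1), the right side of the second equation lies in $(\mathfrak h\oplus\mathcal M)(\Lambda)$. The first equation preserves the finite-dimensional space

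$$\mathcal T_n=\mathcal G_{<0}\cap\mathcal G^{[\ge-rn]},\qquad n\ge1 .$$

Thus (3.3) is a semilinear hyperbolic system with polynomial right sides. The classical solution of its Goursat problem by successive approximations gives the following.

**Lemma 1.** *Smooth data $V(x,t_0)$ and $D(x_0,t)\in\mathcal T_n(\Lambda)$ determine a unique solution of (3.3) near $(x_0,t_0)$.*

## 4. Super KdV hierarchies

Let $\mathfrak a^f$ be the centralizer of $f$. The $n$-th negative SKdV flow $\tau_n$ is (1.1) with

$$A_x=E+U,\quad U\in\mathfrak a^f(\Lambda),\qquad A_t\in\mathcal T_n(\Lambda). \tag{4.1}$$

A *solution* is a pair $(A_x,A_t)$, so it includes the non-local variables contained in $A_t$. For $sl(2,1)$, the grades in $\mathcal T_n$ run from $-2n-1$ to $-\frac12$, and $\tau_n$ is the flow $t^{\rm SKdV}_{-2n+1}$ of [8].

The component of $A_t$ in $\mathcal G^{[-rn]}$ is $\lambda^{-n}X$ with $X\in\mathfrak a(\Lambda)$. We call $X$ the *leading coefficient*. By (1.1),

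$$\partial_xX+[e+U,X]=0, \tag{4.2}$$

so its conjugacy class does not depend on $x$. By assumption 2, the remaining part of $A_t$ has principal grade greater than $-nH$.

## 5. Gauge super Miura transformation

Both spatial potentials belong to the affine space $\mathcal P=E+(\mathcal M\oplus\mathfrak a_{\le0})(\Lambda)$. By assumption 2, (3.1) and the representation theory of $sl(2)$,

$$[\mathfrak n,\mathcal M]\subset\mathfrak a_{\le0},\qquad \mathcal M\oplus\mathfrak a_{\le0}=[E,\mathfrak n]\oplus\mathfrak a^f . \tag{5.1}$$

Therefore $N(\Lambda)$ acts on $\mathcal P$ by gauge transformations.

Take $S=\exp\sum_jy_j$ with $y_j\in\mathfrak a_{-j}(\Lambda)$. The grade $1-j$ component of the transformed potential is $-[E,y_j]$ plus terms involving only $y_i$ with $i<j$. Since $\mathrm{ad}\,E$ is injective on $\mathfrak n$, there is a unique $S$ that brings $E+V$ to the form $E+U$. It is a polynomial in $V$ and its $x$-derivatives. This is the gauge super Miura transformation.

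The gauge action preserves $\mathcal T_n(\Lambda)$. Moreover $\lambda^n\mathcal G_{\ge-nH}=\mathcal G_{\ge0}\subset\mathcal G^{[\ge0]}$, so $D\in\mathcal T_n(\Lambda)$ whenever $d\le nH$. This proves the extension of (1.2).

**Proposition 2.** *The transformation $S$ maps a block of $2H$ consecutive flows into $\tau_n$:*

$$t^{\rm SmKdV}_{-(n-1)H-\frac12},\ \ t^{\rm SmKdV}_{-(n-1)H-1},\ \dots,\ t^{\rm SmKdV}_{-nH}\ \xrightarrow{\ S\ }\ \tau_n . \tag{5.2}$$

Now fix a solution $(A_x,A_t)$ of $\tau_n$. A *lift* is an SmKdV solution, of any depth, that is mapped to it by (2.2).

For any $N(\Lambda)$-valued function $S$, the potential $S^{-1}A_xS+S^{-1}\partial_xS$ lies in $\mathcal P$. It has the form $E+V$ exactly when its $\mathfrak n$-component vanishes:

$$S^{-1}\partial_xS=-(S^{-1}A_xS)_{\mathfrak n}.$$

This is an ordinary differential equation in $x$. It has a unique local solution for each smooth initial value $S(x_0,t)=\nu(t)$, and by the uniqueness above this solution is the Miura gauge of $E+V$. The temporal potential $D=S^{-1}A_tS+S^{-1}\partial_tS$ lies in $\mathcal T_n(\Lambda)$, so we have a lift.

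By (3.3), the part of $D$ of grade below $-d$ obeys a homogeneous linear equation in $x$. It therefore vanishes identically if it vanishes at $x_0$. Together with the last remark of Section 4, this gives:

**Proposition 3.** *Germs of lifts at $(x_0,t_0)$ correspond bijectively to germs of smooth functions $\nu(t)\in N(\Lambda)$. A lift has depth at most $d$ if and only if*

$$\nu^{-1}A_t(x_0,t)\,\nu+\nu^{-1}\partial_t\nu\in\mathcal G_{\ge-d}(\Lambda). \tag{5.3}$$

*For $d=nH+j$ with $j\ge0$, this is equivalent to*

$$\nu^{-1}X(x_0,t)\,\nu\in\mathfrak a_{\ge-j}(\Lambda). \tag{5.4}$$

## 6. The image of the transformation

Fix a bosonic solution of $\tau_n$ and a point $(x_0,t_0)$, and put $X_0=X(x_0,t_0)\in\mathfrak a_{\rm ev}$. An *extension* is a solution near this point, over any $\Lambda$, whose body is the given solution. Enlarging $\Lambda$ does not help in finding lifts, since the new generators can be set to zero.

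**Theorem 4.** *For $j\in\{0,\frac12,1,\dots\}$ the following are equivalent.*

*(a) Every extension has, near $(x_0,t_0)$, a lift of depth at most $nH+j$.*

*(b) There is $\nu\in N(\mathbb C)$ such that $Y=\nu^{-1}X_0\nu$ lies in $\mathfrak a_{\ge-j}$ and commutes with no non-zero element of $\mathfrak a_{>j}$.*

*Proof.* Put $\mathfrak u=\mathfrak a_{\ge-j}$. With respect to the invariant form, the orthogonal complements of $\mathfrak u$ and $[\mathfrak a,Y]$ are $\mathfrak a_{>j}$ and the centralizer of $Y$. For $Y\in\mathfrak u$ we have $[\mathfrak a_{\ge0},Y]\subset\mathfrak u$. So the second condition in (b) is equivalent to

$$[\mathfrak n,Y]+\mathfrak u=\mathfrak a . \tag{6.1}$$

*(b) implies (a).* Consider the map

$$\Pi:N(\Lambda)\times\mathfrak u(\Lambda)\to\mathfrak a(\Lambda),\qquad(\nu',Y')\mapsto\nu'Y'\nu'^{-1}.$$

Let $X$ be the leading coefficient of an extension at $(x_0,t_0)$. Suppose that $\nu_k$ and $Y_k\in\mathfrak u(\Lambda)$ have bodies $\nu$ and $Y$, and that $\nu_k^{-1}X\nu_k\equiv Y_k$ modulo $\mathfrak m^k$. This holds for $k=1$.

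By (6.1), the difference equals $[y,Y]+u$ modulo $\mathfrak m^{k+1}$, where $y\in\mathfrak n(\Lambda)$ and $u\in\mathfrak u(\Lambda)$ have coefficients in $\mathfrak m^k$. Then $\nu_k\exp y$ and $Y_k+u$ satisfy the congruence modulo $\mathfrak m^{k+1}$. As $\mathfrak m$ is nilpotent, $X$ has a preimage under $\Pi$.

The same induction shows that the differential of $\Pi$ at this preimage is onto. Hence $\Pi$ has a smooth local section. Applied to $X(x_0,t)$, it gives a function $\nu(t)$ satisfying (5.4).

*(a) implies (b).* Let $T_1,\dots,T_M$ be a basis of the odd part of $\mathfrak a$, and let $\{T'_b\}$ be a basis of the even part. With independent Grassmann generators, set

$$\xi=\sum_{a=1}^M\theta_aT_a,\qquad \omega=\sum_b\omega_bT_b',\qquad \omega_b=\sum_{i=1}^{M+1}\theta_{bi}\theta'_{bi}.$$

There is an extension with $X(x_0,t_0)=X_0+\xi+\omega$. To construct it, lift the bosonic solution with $\nu(t)=1$. Keep $V(x,t_0)$, add $\lambda^{-n}(\xi+\omega)$ to $D(x_0,t)$, and apply Lemma 1. By uniqueness the body is unchanged. Also $S(x_0,t_0)=1$ still holds, because $S(x,t_0)$ depends only on $V(x,t_0)$. The image of this solution under $S$ is the required extension.

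By (a), some element of $N(\Lambda)$ conjugates $X_0+\xi+\omega$ into $\mathfrak u(\Lambda)$. Write it as $\nu\exp y$, where $\nu$ is its body. Then $Y=\nu^{-1}X_0\nu\in\mathfrak u$. After conjugating the two bases by $\nu$, we have

$$\exp(-\mathrm{ad}\,y)\,(Y+\xi+\omega)\in\mathfrak u(\Lambda).$$

Let $\ell$ be a linear form on $\mathfrak a$ that vanishes on $\mathfrak u+[\mathfrak a,Y]$. Apply it and expand in the Grassmann degree, writing $y_1$ for the degree one part of $y$.

Degree one gives $\ell(\xi)=0$, so $\ell$ vanishes on the odd part. Degree two gives

$$\sum_b\ell(T_b')\,\omega_b=\ell\Big([y_1,\xi]-\tfrac12[y_1,[y_1,Y]]\Big).$$

The right side is quadratic in the $\theta_a$ and the at most $M$ coefficients of $y_1$. As a two-form it therefore has rank at most $2M$. The left side has rank at least $2M+2$ unless all $\ell(T'_b)$ vanish. Hence $\ell=0$, which is (6.1). ∎

Recall that an element of $\mathfrak a_{\rm ev}$ is *regular* if its centralizer in $\mathfrak a_{\rm ev}$ has dimension $\dim\mathfrak h$. For regular $X_0$ define

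$$j_*=\begin{cases}0,& X_0\text{ semisimple, and no odd root vanishes on it},\\ \tfrac12,& X_0\text{ semisimple, and some odd root vanishes on it},\\ 1,& X_0\text{ not semisimple}.\end{cases}$$

Here roots are evaluated on a conjugate of $X_0$ in $\mathfrak h$. By (4.2), $j_*$ is constant on the line $t=t_0$. Let $W$ be the Weyl group of $\mathfrak a_{\rm ev}$.

**Theorem 5.** *Let $X_0$ be regular.*

*(i) For $j<j_*$, statement (a) fails at every point of the line $t=t_0$.*

*(ii) For $j=j_*$, statement (a) holds on an open dense subset of this line.*

*(iii) If $j_*=0$, then at the points of an open dense subset of the line, every extension has exactly $|W|$ germs of lifts of depth at most $nH$.*

*If $X_0$ is not regular, (a) fails for $j<1$.*

So exactly $2j_*$ flows beyond the block (5.2) are needed.

*Proof.* Suppose (b) holds with $j\le\frac12$. Since $Y$ is even, it lies in $\mathfrak a_{\ge0}$. Then $\mathrm{ad}\,Y$ is triangular on $\mathfrak a_{>j}$. Its eigenvalues are the values of the roots of grade greater than $j$ on the $\mathfrak h$-component $Y_0$, and none of them may vanish.

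These roots include all positive even roots. So $Y_0$ is regular and $Y$ is conjugate to $Y_0$. For $j=0$ they include all positive roots. This proves (i) and the last assertion.

For (ii), let $G$ be the group generated by $\exp\mathrm{ad}\,\mathfrak a_{\rm ev}$, and let $B$ be its Borel subgroup of non-negative grade. We first find a $G$-conjugate $Y$ of $X_0$ with the two properties in (b).

- For $j_*=0$, take $Y\in\mathfrak h$.
- For $j_*=\frac12$, take $Y\in\mathfrak h$ such that every root vanishing on $Y$ has grade $\pm\frac12$. Appendix B shows that this is possible.
- For $j_*=1$, we use Kostant's theorem [14]: every regular element of $\mathfrak a_{\rm ev}$ is conjugate to $f$ plus an element of the centralizer of $e$. So we may take $Y\in f+\mathfrak a_{\ge0}$. If $z\in\mathfrak a_{>1}$ has lowest component $z_i\neq0$, then $[Y,z]$ has lowest component $[f,z_i]\ne0$.

Choose $g(x)\in G$ with $\partial_xg=-(e+U)g$ and $g(x_0)Yg(x_0)^{-1}=X_0$. By (4.2), $X(x,t_0)=gYg^{-1}$. Both properties of $Y$ are invariant under $B$. Hence (b) holds wherever $g(x)$ lies in the open cell $N(\mathbb C)B$.

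The set of such $x$ is dense, by the argument familiar for Miura opers [11]. Suppose it missed an interval. On a smaller interval $g$ would stay in one Bruhat cell, so that $g=\nu(x)\sigma g_+(x)$ with smooth $\nu\in N(\mathbb C)$, $g_+\in B$ and $1\neq\sigma\in W$. Then

$$\nu^{-1}(e+U)\nu+\nu^{-1}\partial_x\nu\in\sigma\,(\mathrm{Lie}\,B)\,\sigma^{-1}.$$

The left side is $e$ plus terms of lower grade, and $e$ has a non-zero component in every simple root space of $\mathfrak a_{\rm ev}$. This forces $\sigma=1$, a contradiction. Part (ii) follows.

For (iii), $X_0$ lies in exactly $|W|$ Borel subalgebras of $\mathfrak a_{\rm ev}$. On an open dense set of $x$, the corresponding $|W|$ curves $g(x)$ all lie in the open cell. There the body of $X$ has exactly $|W|$ preimages under $\Pi$.

For $j=0$ the sum in (6.1) is direct and $\mathrm{ad}\,Y$ is injective on $\mathfrak n$. So each step of the induction in Theorem 4 has a unique solution, and $\Pi$ is a local diffeomorphism at each preimage. This gives exactly $|W|$ germs $\nu(t)$. ∎

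By Lemma 1, every $X_0\in\mathfrak a_{\rm ev}$ occurs. The block (5.2) is therefore never sufficient for the whole flow $\tau_n$. The value $j_*=\frac12$ requires an isotropic root, so it occurs for every $\mathfrak a$ except $osp(1|2)$.

## 7. Classification in the $sl(2,1)$ case

Write the temporal potential of $\tau_n$ as $A_t=\lambda^{-n}(X+\mu Z+\cdots)$, with

$$X=ah+be+cf+\beta s_++\gamma s_-,\qquad Z=kK+p\,w_++q\,w_- .$$

The two lowest powers of $\mu$ in (1.1) give

$$\begin{aligned}
b_x&=2a, & a_x&=Jb-c-\chi\beta, & c_x&=2\chi\gamma-2aJ,\\
\beta_x&=\gamma-b\chi, & \gamma_x&=J\beta-a\chi, &&\\
k_x&=\chi p, & p_x&=-q-\beta, & q_x&=\gamma-Jp-k\chi .
\end{aligned}\tag{7.1}$$

For $n=1$ the remaining terms of $A_t$ are $bf+p\,s_-$, and the equations of motion are

$$J_t=2(b-k)_x,\qquad \chi_t=2p_x . \tag{7.2}$$

Define one even and two odd quantities,

$$C=a^2+bc+2\beta\gamma,\qquad \Gamma=b\gamma-a\beta,\qquad \Delta=bq+ap-k\beta . \tag{7.3}$$

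Assume that $b$ is invertible. By (7.1), this holds for a dense set of $x$ whenever the body of $X$ is non-zero. The same equations give $C_x=0$ and $b\Gamma_x=a\Gamma+C\beta$, and they give $b\Delta_x=a\Delta$ when $C=\Gamma=0$. Thus $C$ is a first integral, $\Gamma/\sqrt b$ is one when $C=0$, and $\Delta/\sqrt b$ is one when $C=\Gamma=0$.

**Theorem 6.** *Let $b(x_0,t_0)$ be invertible. The solution has a lift of depth at most $d$ near $(x_0,t_0)$ if and only if the condition below holds at $x=x_0$ for $t$ near $t_0$. Here $\kappa(t)$ and $\rho(t)$ stand for some smooth even and odd functions.*

| $d$ | condition |
|---|---|
| $2n-1$ | $C=\Gamma=\Delta=0$ |
| $2n-\frac12$ | $C=\Gamma=0$ |
| $2n$ | $C=\kappa^2,\quad \Gamma=\kappa\rho$ |
| $2n+\frac12$ | $C=\kappa^2+2\rho\Gamma$ |
| $2n+1$ | none |

*Each line admits solutions that the line above it excludes.*

*Proof.* For odd $\epsilon$, the algebra $\mathfrak n$ acts by

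$$[f,X]=-bh+2af-\beta s_-,\qquad [\epsilon s_-,X]=\epsilon\,(b\,s_++a\,s_-+\beta h-2\gamma f),$$

$$[f,Z]=p\,w_-,\qquad [\epsilon s_-,Z]=\epsilon\,(k\,w_--pK).$$

Substitution shows that $b$, $C$, $\Gamma$ and $\Delta$ are invariant under $N(\Lambda)$. We can remove $\beta$ with $s_-$ and then $a$ with $f$, smoothly in $t$. This leaves $be+(C/b)f+(\Gamma/b)s_-$. Hence $b$, $C$ and $\Gamma$ determine the $N(\Lambda)$-orbit of $X$.

Let primes denote coefficients after conjugation by $\nu$. The only components of $\mathcal T_n$ of grade below $-2n+1$ are

- $c'$, in grade $-2n-1$;
- $\gamma'$, in grade $-2n-\frac12$;
- $a'$, in grade $-2n$;
- $\beta'$ and $q'$, in grade $-2n+\frac12$.

The term $\nu^{-1}\partial_t\nu$ in (5.3) contributes to none of them. The last line of the table is immediate, and we impose the vanishing of these components in turn.

If $c'=0$, then $C=a'^2+2(\beta'/b)\Gamma$. Conversely, if $C=\kappa^2+2\rho\Gamma$, then

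$$X'=be+\kappa h+b\rho\,s_++(\Gamma/b+\kappa\rho)s_-$$

has the same invariants as $X$.

If also $\gamma'=0$, then $C=a'^2$ and $\Gamma=-a'\beta'$. For the converse take $X'=be+\kappa h-\rho s_+$.

If also $a'=0$, then $C=\Gamma=0$. For the converse take $X'=be$. In this last gauge $\Delta=bq'$, which gives the first line.

For strictness, use Lemma 1 with $\lambda^nD(x_0,t)$ equal to

$$e+\theta\mu w_-,\qquad e+h,\qquad e+\theta s_-,\qquad e+\theta_1\theta_2f .$$

The resulting solutions satisfy lines two to five respectively. The first has $\Delta=\theta$ and the second has $C=1$. The last two have $(C,\Gamma)=(0,\theta)$ and $(\theta_1\theta_2,0)$. For them $\kappa$ would lie in $\mathfrak m^2$, so that $\kappa\rho\in\mathfrak m^3$ and $\kappa^2\in\mathfrak m^4$. Each example thus violates the preceding line. ∎

When $C$ is invertible there are exactly two lifts of depth at most $2n$, and they need no integration. Solving $X=S(be+\kappa h-\kappa^{-1}\Gamma s_+)S^{-1}$ for the parameters of $S$ gives

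$$v=\frac{\kappa-a}{b}-\frac{\beta\Gamma}{\kappa b^2},\qquad \psi=-\frac1b\Big(\beta+\frac\Gamma\kappa\Big),\qquad \kappa=\pm\sqrt C . \tag{7.4}$$

So far a lift had to reproduce $A_t$ as well as the fields. The next two examples show that (1.2) is not onto even if only $(J,\chi)$ must be reproduced.

**An elementary solution.** Take $\Lambda=\mathbb C[\theta]$ and

$$J=0,\qquad \chi=\theta\,\big(1+\exp(2x+2t)\big). \tag{7.5}$$

Equations (7.1) and (7.2) hold with $b=k=1$, $a=c=0$, $\gamma=\theta$ and $p=-q=-\beta=\frac12\theta\exp(2x+2t)$. Here $C=0$ and $\Gamma=\theta$.

Consider any $A_t\in\mathcal T_1(\Lambda)$ compatible with these fields. Equations (7.1) and (7.2) give $b_x=k_x=\gamma_x=0$ and $a=c=0$, together with

$$\chi_{xt}=2(b+k)\chi-4\gamma .$$

For (7.5) this forces $\gamma=\theta$, and in all cases $C=0$.

An image of $t_{-2}^{\rm SmKdV}$ with $D^{(-2)}=\kappa\lambda^{-1}h$ and $\kappa\ne0$ has $C=\kappa^2\neq0$. An image of $t_{-1}^{\rm SmKdV}$ has $X=b\,SeS^{-1}$, so $a=-bv$ and $\gamma=bv\psi=-a\psi=0$. Both are impossible. Hence *(7.5) comes neither from the super sinh-Gordon equation nor from the $t_{-2}$ equation of* [8].

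**All negative flows.** Apply Lemma 1 with $\psi(x,t_0)=0$, with $v(x,t_0)$ solving $v^2-v_x=x$ and $v(x_0,t_0)=0$, and with $D(x_0,t)=\lambda^{-n}(e+\theta s_-)$. The image solves $\tau_n$. It has $J=x$ and $\chi=0$ at $t=t_0$, and $(b,C,\Gamma)=(1,0,\theta)$ at $x=x_0$.

Suppose that its fields came from an SmKdV solution of depth at most $2n$. That solution would supply a second potential in $\mathcal T_n(\Lambda)$. At $t=t_0$, the difference $R$ of the two potentials is a Laurent polynomial in $\mu$ satisfying $R_x+[E+xf,R]=0$. Its matrix entries $z=R_{12}$ and $y=R_{13}$ obey

$$z_{xxx}-4(x+\mu^2)z_x-2z=0,\qquad y_{xx}-2\mu y_x-xy=0 .$$

Descending from the highest power of $\mu$, all coefficients of $z$ and $y$ are polynomials in $x$. The lowest coefficients satisfy $z'''-4xz'-2z=0$ and $y''=xy$, and these equations have no non-zero polynomial solutions.

Thus $z=y=0$, and the equation for $R$ then makes it a combination of odd powers of $\mu$ times $K$. The two potentials have the same $X$ at $t_0$, which contradicts the third line of Theorem 6. Therefore, *for every $n$, the flow $t^{\rm SKdV}_{-2n+1}$ has solutions whose fields $(J,\chi)$ come from no SmKdV solution of depth at most $2n$.*

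In both examples the body does lift to $t_{-2n+1}^{\rm SmKdV}$, so the obstruction is invisible in the bosonic limit.

## 8. Discussion and further developments

We have extended the correspondence (1.2) to arbitrary rank and determined when it can be inverted. The block (5.2) accounts for all extensions of a bosonic solution precisely when, at generic points, the leading coefficient is semisimple and no root vanishes on it. For other regular leading coefficients one or two further flows are necessary and sufficient. The first of these has half-integer grade.

In [8, 9] the merging of flows is explained through vacuum configurations, and Theorem 6 makes this precise. On constant fields $(v,\psi)=(\kappa,-\rho)$, the map (2.3) gives $(J,\chi)=(\kappa^2,\kappa\rho)$. So a solution comes from the flows in (1.2) exactly when $(C,\Gamma)$, read as a constant SKdV configuration, has a constant Miura preimage. The purely fermionic vacuum $(0,\theta)$ has none, and (7.5) is a perturbation of it.

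Our results are local and concern complex fields. The lifts we construct may have time-dependent integration constants. For non-regular leading coefficients in higher rank, Theorem 4 remains exact, but we have not reduced it to a closed formula for the least $j$. It would also be of interest to obtain the solutions with $C=0$ and $\Gamma\neq0$ by dressing the fermionic vacuum.

## Appendix A. Superalgebra $sl(2,1)$

In terms of $3\times3$ matrix units,

$$h=E_{11}-E_{22},\quad e=E_{12},\quad f=E_{21},\quad K=\mathrm{diag}(1,1,2),$$

$$s_+=-E_{13}-E_{32},\quad s_-=E_{23}-E_{31},\quad w_+=E_{13}-E_{32},\quad w_-=E_{23}+E_{31}.$$

The elements $e,h,f,s_\pm$ span $\mathfrak a=osp(1|2)$ and carry even powers of $\mu$. The elements $K,w_\pm$ carry odd powers. The second grade is the power of $\mu$, and the principal grade is this power plus half the $h$-weight. We take $\Psi=s_+-\mu w_-$.

Apart from the $sl(2)$ relations, the non-zero brackets are

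$$[h,s_\pm]=\pm s_\pm,\quad [h,w_\pm]=\pm w_\pm,\quad [K,s_\pm]=\pm w_\pm,\quad [K,w_\pm]=\pm s_\pm,$$

$$[e,s_-]=-s_+,\quad [f,s_+]=-s_-,\quad [e,w_-]=w_+,\quad [f,w_+]=w_-,$$

$$\{s_+,s_+\}=-\{w_+,w_+\}=2e,\qquad \{w_-,w_-\}=-\{s_-,s_-\}=2f,$$

$$\{s_+,s_-\}=\{w_+,w_-\}=h,\qquad \{s_\pm,w_\mp\}=-K .$$

For odd coefficients and odd generators, $[\alpha T,\beta T']=\alpha\beta\{T,T'\}$.

Conjugation by $\mathrm{diag}(1,1,-1)$ and by $\mu^{-1}E_{12}+\mu E_{21}+E_{33}$ preserves $E$ and the principal gradation. These two automorphisms send $(v,\psi)$ to $(v,-\psi)$ and $(-v,-\psi)$ respectively.

## Appendix B. Superalgebras of higher rank

The assumptions of Section 3 hold in the following cases.

| $\hat{\mathcal G}$ | $\mathfrak a$ | $r$ | $H$ |
|---|---|---|---|
| $psl(m+1\vert m+1)^{(1)}$ | $sl(m+1\vert m)$ | 2 | $m+1$ |
| $osp(2m+1\vert 2m)^{(1)}$ | $osp(2m+1\vert 2m)$ | 1 | $2m$ |
| $osp(2m+2\vert 2m)^{(1)}$ | $osp(2m+2\vert 2m)$ | 1 | $2m$ |
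| $D(2,1;\alpha)^{(1)}$ | $D(2,1;\alpha)$ | 1 | $2$ |
| $osp(2m\vert 2m)^{(2)}$ | $osp(2m-1\vert 2m)$ | 2 | $2m$ |
| $psl(2m\vert 2m)^{(2)}$ | $osp(2m\vert 2m)$ | 2 | $4m-2$ |

In the first row, use a basis of alternating parities and put $L=2m+2$. Give $\lambda^kE_{il}$ the principal grade $(l-i+kL)/2$ and the second grade $2k+\delta_{lL}-\delta_{iL}$.

In the other rows, $\lambda=\mu^r$, the second grade is the power of $\mu$, and $\mu$ has principal grade $H/r$. The $\mathfrak a$-module multiplying $\mu$ has lowest grade $\frac12-H/r$, and all grades in $\mathfrak a$ have absolute value less than $H$. This gives assumption 2. The fifth row with $m=1$ is the $sl(2,1)$ case.

Finally we prove the fact used in Theorem 5: *if no even root vanishes on $Y\in\mathfrak h$, then $Y$ has a $W$-conjugate on which only simple roots and their negatives vanish.*

For the classical series, the odd simple system orders the weights $\varepsilon_i$ and $\delta_i$ alternately. So $\varepsilon_i-\delta_i$ is simple up to sign whenever both weights exist. A root $\delta_k$ cannot vanish on $Y$, since $2\delta_k$ is an even root.

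Two non-proportional vanishing roots of the form $\varepsilon_i\pm\delta_k$ cannot share an $\varepsilon$ or a $\delta$, since their sum or difference would be an even root. Permutations, together with sign changes of the $\delta_k$ in the orthosymplectic case, therefore bring all vanishing roots to the form $\pm(\varepsilon_i-\delta_i)$.

For $D(2,1;\alpha)$, the sum or difference of any two non-proportional odd roots is an even root. So at most one pair of opposite odd roots vanishes, and $W$ is transitive on the odd roots. ∎
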